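\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fil}{Fil}

\begin{document}

\title[The construction problem for de Rham spectral sequences]{The construction problem for de Rham spectral sequences in positive characteristic}
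\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prescribe modulo an arbitrary integer, simultaneously and in every dimension, the following invariants of a smooth projective variety in characteristic $p$: its Hodge numbers, the ranks of all differentials in its Hodge--de Rham and conjugate spectral sequences, and the multiplicities of the cyclic summands of its crystalline cohomology. The only constraints are connectedness, duality, the common abutment of the two spectral sequences, and the parity of the odd Betti numbers. This determines all polynomial relations among these invariants. It also shows that every differential of the conjugate spectral sequence can be non-zero unless it vanishes for trivial reasons.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety of dimension $n$ over a perfect field $k$ of characteristic $p>0$. Its Hodge cohomology is linked to its de Rham cohomology by the Hodge--de Rham spectral sequence and by the conjugate spectral sequence:
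\[
E_1^{i,j}=H^j(X,\Omega^i_X)\Rightarrow H^{i+j}_\dR(X)\;,\qquad
E_2^{j,i}=H^j(X,\Omega^i_X)^{(1)}\Rightarrow H^{i+j}_\dR(X)\;.
\]
Here $(1)$ denotes the Frobenius twist. We call $i+j$ the \emph{degree} and $i$ the \emph{weight} of these terms, and we denote their dimension by $h^{i,j}(X)$.

Every differential raises the degree by one. Hodge--de Rham differentials raise the weight, and conjugate differentials lower it. Hence the differentials of both sequences which start in degree $d$ are indexed by
\[ I_d=\{(u,v)\mid 0\le u\le d,\ 0\le v\le d+1,\ u\ne v\}\;, \]
where $u$ is the weight of the source and $v$ that of the target. We write $e^d_{u,v}(X)$ for the rank of this differential and call $|u-v|$ its \emph{length}. Further, let $t^d_s(X)$ be the number of summands $W/p^s$ in $H^{d+1}_\crys(X/W)$, where $W=W(k)$ and $s\ge1$. The integers $h^{i,j}$, $e^d_{u,v}$ and $t^d_s$ determine each of the two spectral sequences, as well as the crystalline cohomology modules, up to isomorphism.

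They are subject to some classical constraints. Varieties are assumed to be geometrically connected, so by Serre duality we have
\begin{equation}\label{eq:serre}
h^{0,0}=1\;,\qquad h^{i,j}=h^{n-i,n-j}\;.
\end{equation}
Both spectral sequences are multiplicative and their top class survives, so this duality passes from each page to the next. Together with crystalline Poincar\'e duality, this gives
\[ e^d_{u,v}=e^{2n-1-d}_{n-v,n-u}\;,\qquad t^d_s=t^{2n-1-d}_s\;. \]
These numbers vanish for $d=0$, so it is enough to record them for $1\le d\le n-1$. As the two sequences have the same abutment, we have
\begin{equation}\label{eq:abut}
\sum_{u<v}e^d_{u,v}=\sum_{u>v}e^d_{u,v}\;.
\end{equation}
Denote this sum by $e^d$ and put $t^d=\sum_s t^d_s$. The rank of $H^d_\crys(X/W)$ is the Betti number $b_d$, and by the hard Lefschetz theorem \cite{Del80,KM74},
\begin{equation}\label{eq:parity}
b_d=\sum_{i+j=d}h^{i,j}-e^{d-1}-e^d-t^{d-1}-t^d\quad\text{is even for odd }d<n\;.
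\end{equation}

An \emph{admissible collection} of dimension $n$ consists of integers $h^{i,j}$ for $0\le i,j\le n$ and integers $e^d_{u,v}$, $t^d_s$ for $1\le d\le n-1$, $(u,v)\in I_d$, $s\ge1$, which are almost all zero and satisfy \eqref{eq:serre}, \eqref{eq:abut} and \eqref{eq:parity}. Simpson's construction problem for Hodge numbers \cite{Sim04} has the following counterpart in characteristic $p$.

\begin{question}\label{question}
Which admissible collections come from smooth projective varieties? In particular, do the above invariants satisfy any further equations or congruences?
\end{question}

For Hodge numbers of complex varieties, the linear relations were found by Kotschick and Schreieder \cite{KS13}, and the problem was solved modulo any integer by Paulsen and Schreieder \cite{PS19}. In characteristic $p$, it has been known since Serre \cite{Ser58} and Mumford \cite{Mum61} that Hodge symmetry and degeneration can fail. Van Dobben de Bruyn \cite{DB21} determined the linear relations among the Hodge and de Rham numbers, which involve the differentials only through the sums $e^d$. With Paulsen \cite{DP20}, he showed that the Hodge numbers alone can be prescribed modulo any integer, subject to \eqref{eq:serre}.

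Results on individual differentials are more recent. Petrov \cite{Pet23} constructed a liftable variety with a non-zero conjugate differential on page $p+1$. Answering a question of Petrov, Cheng \cite{Che26} proved that any given Hodge--de Rham differential which does not vanish for trivial reasons is non-zero on some smooth projective variety, and that page $n$ is reached in dimension $n$. These theorems assert the non-vanishing of one differential at a time, and leave open how the ranks depend on each other. For compact complex manifolds, the linear version of that question was studied by Stelzig \cite{Ste22}.

We settle the second part of Question~\ref{question} in all dimensions and all positive characteristics. Inequalities among the invariants are not addressed here.

\begin{theorem}\label{thm:main}
Let $k$ be a perfect field of characteristic $p>0$, and let $m\ge2$ and $n\ge1$. Given an admissible collection of dimension $n$, there is a smooth projective $n$-fold $X$ over $k$ with
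\[ h^{i,j}(X)\equiv h^{i,j}\;,\qquad e^d_{u,v}(X)\equiv e^d_{u,v}\;,\qquad t^d_s(X)\equiv t^d_s\pmod m \]
for all indices. One can choose $X$ to be defined over $\FF_p$.
\end{theorem}

The de Rham numbers and Betti numbers of $X$ are then prescribed modulo $m$ as well. Letting $m$ vary, we obtain:

\begin{corollary}\label{cor:poly}
Every polynomial relation among the numbers $h^{i,j}$ and the numbers $e^d_{u,v}$, $t^d_s$, $b_d$ with $1\le d\le n-1$ which holds for all smooth projective $n$-folds over $k$ lies in the ideal generated by \eqref{eq:serre} and \eqref{eq:abut}.
\end{corollary}

We also obtain the analogue of Cheng's theorem for the conjugate spectral sequence, with one variety serving for all differentials of both sequences.

\begin{corollary}\label{cor:all}
For every $n\ge2$ there is a smooth projective $n$-fold $X$ over $\FF_p$ with $e^d_{u,v}(X)\ne0$ for all $1\le d\le n-1$ and $(u,v)\in I_d$. In particular, its conjugate spectral sequence has a non-zero differential $E_n^{0,n-1}\to E_n^{n,0}$, on the last page where a non-zero differential is possible.
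\end{corollary}

The proof first treats the degrees below $n$, using varieties of large dimension. In Section~\ref{sec:products} we observe that, modulo $m$ and in bounded degree, the spectral sequences of varieties form a group under products. This allows us to work one degree at a time. Section~\ref{sec:diff} is the main step. It constructs generators in each degree from classifying stacks of finite group schemes. In Section~\ref{sec:middle} we cut down to dimension $n$ while controlling the Hodge numbers of degree $n$. The corollaries are deduced in Section~\ref{sec:poly}.

\section{Products}\label{sec:products}

All our invariants are preserved by extensions of perfect fields, and $m$ may be replaced by a multiple. We therefore assume that $k=\FF_p$ and that $m$ is even. From now on, varieties are smooth and projective.

By a \emph{stack} we mean a smooth Artin stack $\XX$ of finite type with affine diagonal, whose Hodge cohomology $H^j(\XX,\Omega^i):=H^j(\XX,\wedge^iL_\XX)$ is finite-dimensional for all $i,j$, and with $H^0(\XX,\OO)=k$. We refer to \cite[\S\S2--3]{ABM21} for the following facts. The complex $R\Gamma_\dR(\XX)$ is defined by descent. It carries a decreasing Hodge filtration $F^\bullet$ and an increasing conjugate filtration $\Fil_\bullet$, which give two first quadrant spectral sequences as above. It is the reduction modulo $p$ of the derived $p$-complete complex $R\Gamma_\crys(\XX)$. This gives a third spectral sequence, the Bockstein sequence. Its first page is $H^*_\dR(\XX)$, and its $s$-th differential has rank $t^d_s$ in degree $d$.

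For $d\ge1$, we collect the \emph{invariants of degree $d$} in a vector
\[ \lambda_d(\XX)=\bigl((h^{u,d-u})_u,\,(e^d_{u,v})_{u,v},\,(t^d_s)_s\bigr)\in\Lambda_d:=\ZZ^{d+1}\oplus\ZZ^{I_d}\oplus\bigoplus_{s\ge1}\ZZ\;. \]
The coordinates on $\Lambda_d$ are denoted by $h_u$, $e_{u,v}$ and $t_s$.

Let $\Pi(\XX)$ be the family of the Poincar\'e series of all pages of the three spectral sequences, taken in the finite ring $(\ZZ/m)[x,y]/(x,y)^n$. A class of degree $d$ and weight $u$ contributes $x^uy^{d-u}$, and a class of degree $d$ in the Bockstein sequence contributes $y^d$. Each page arises from the previous one by subtracting the ranks of the incoming and outgoing differentials. Hence, for $d<n$, the coefficients of $\Pi(\XX)$ in degrees $\le d$ and the residues of $\lambda_1(\XX),\dots,\lambda_d(\XX)$ modulo $m$ determine each other by linear formulas.

\begin{lemma}\label{lem:group}
The following statements hold.
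\begin{enumerate}
\item[(a)] We have $\Pi(\XX\times\XX')=\Pi(\XX)\,\Pi(\XX')$, where the product is taken page by page.
\item[(b)] If a morphism $\XX'\to\XX$ induces a map on Hodge cohomology which is bijective in degrees $<n$ and injective in degree $n$, then $\Pi(\XX')=\Pi(\XX)$.
\item[(c)] The families $\Pi(X)$, for varieties $X$ of any dimension, form a group $\RR$ in which every element has finite order. It contains $\Pi(BG)$ for every finite group scheme $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The K\"unneth map is compatible with both filtrations and with the crystalline lift, and it is an isomorphism on Hodge cohomology. Thus every page for $\XX\times\XX'$ is the tensor product of the corresponding pages for $\XX$ and $\XX'$. This gives (a).

If a map of spectral sequences is bijective in degrees $<n$ and injective in degree $n$ on one page, then the same holds on the next page. In (b), this applies to the first two spectral sequences. So the map on de Rham cohomology has the same property, and the argument applies to the Bockstein sequence too.

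The elements with constant term $1$ in our finite ring form a finite group. By (a), the set $\RR$ is therefore a monoid whose elements have finite order, hence a group. Finally, we use the Godeaux--Serre construction in the form proved by Antieau, Bhatt and Mathew \cite[proof of Theorem~1.2 and Remark~6.1]{ABM21}: for a finite group scheme $G$ over a perfect field, there is a variety $X$ with a morphism $X\to BG\times B\GG_m$ which induces an isomorphism on Hodge cohomology in degrees $\le n$. Since $\Pi(B\GG_m)=\Pi(\PP^n)$, we get $\Pi(BG)=\Pi(X)\,\Pi(\PP^n)^{-1}\in\RR$.
\end{proof}

We call $\lambda\in\Lambda_d$ \emph{attainable} if there is a variety $Y$ with
\[ \lambda_1(Y)\equiv0,\ \dots,\ \lambda_{d-1}(Y)\equiv0,\quad\lambda_d(Y)\equiv\lambda\pmod m\;. \]

\begin{lemma}\label{lem:attain}
Taking the product with such a variety $Y$ preserves the invariants of degree $<d$ and adds $\lambda$ to those of degree $d$, modulo $m$. The attainable vectors form a subgroup of $\Lambda_d$ containing $m\Lambda_d$. If $\XX$ and $\XX'$ are varieties or classifying stacks of finite group schemes whose invariants of degree $<d$ agree modulo $m$, then $\lambda_d(\XX)-\lambda_d(\XX')$ is attainable.
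\end{lemma}

\begin{proof}
The statement does not involve $n$, so we may take $n>d$. Every series in $\Pi(Y)$ equals $1$ up to terms of degree $\ge d$. Multiplication by it preserves the terms of degree $<d$ and is additive in degree $d$. This proves the first claim. The second follows, as a point attains every vector in $m\Lambda_d$. For the third, use Lemma~\ref{lem:group}(c) to choose $Y$ with $\Pi(Y)=\Pi(\XX)\,\Pi(\XX')^{-1}$.
\end{proof}

\section{Differentials and torsion}\label{sec:diff}

This section is devoted to the following supply of attainable vectors.

\begin{proposition}\label{prop:attain}
Let $d\ge1$.
\begin{enumerate}
\item[(a)] Every vector in $\Lambda_d$ with $e=0$ and $\sum_uh_u=\sum_st_s$ is attainable.
\item[(b)] Every $e\in\ZZ^{I_d}$ satisfying \eqref{eq:abut} is the $e$-component of an attainable vector.
\end{enumerate}
\end{proposition}

Fix an integer $f\ge4$ prime to $m$, and put $q=p^f$ and $\Delta=\FF_q^\times$. The characters $\chi_\tau(\delta)=\delta^{p^\tau}$ of $\Delta$, for $\tau\in\ZZ/f$, are distinct and non-trivial.

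We describe all group schemes, and compute their cohomology, over $\bar k$. They will be built from group schemes and automorphisms defined over $\FF_p$, together with the finite groups $\FF_q$, $W_s(\FF_q)$ and $\Delta$. The natural Galois action on these groups is compatible with all our constructions, so all group schemes below descend to $\FF_p$.

A \emph{block} of degree $d$ consists of finite group schemes $G_1,\dots,G_d$ with $\Delta$-actions, and of a finite group $\Gamma$ of automorphisms of $G=\prod G_i$ which commutes with $\Delta^d$. We require that every non-trivial character occurring in the Hodge cohomology of $BG_i$ in degree one is among the $\chi_\tau$. For a character $\chi$ of $\Delta$, we form the isotypic components and set
\[ L_\chi=\bigotimes_{i=1}^dR\Gamma_\dR(BG_i)_\chi\;,\qquad K_\chi=R\Gamma(\Gamma,L_\chi)\;. \]
As $|\Delta|$ is prime to $p$, these complexes inherit both filtrations and a lift to the Witt vectors. For $\chi\ne1$, the spectral sequences of each tensor factor vanish in degree zero, so those of $L_\chi$ and $K_\chi$ vanish in degrees $<d$. The \emph{vector of the block} is the vector of invariants of degree $d$ of $\bigoplus_{\chi\ne1}K_\chi$.

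\begin{lemma}\label{lem:block}
Consider a block of degree $d$.
\begin{enumerate}
\item[(a)] Its vector is attainable and satisfies \eqref{eq:abut}.
\item[(b)] For $\chi\ne1$ we have $H^d(K_\chi)=H^d(L_\chi)^\Gamma$. The same holds for the quotient of any two steps of either filtration.
\item[(c)] Appending the factor $\FF_q$, with trivial $\Gamma$-action, gives a block of degree $d+1$ with the same numbers $e_{u,v}$, extended by zero. Appending $\mu_p\otimes\FF_q$ instead moves $e_{u,v}$ to the position $(u+1,v+1)$.
\end{enumerate}
\end{lemma}

Here and below, $\Delta$ acts on $\FF_q$ by multiplication, and tensor products with $\FF_q$ are taken over $\FF_p$.

\begin{proof}
Let $T$ be the kernel of the product map $\Delta^d\to\Delta$. Such subgroups are used for the same purpose in \cite{Sch15}. A character of $\Delta^d$ is trivial on $T$ if and only if its $d$ components are equal. By descent and the K\"unneth formula,
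\[ R\Gamma_\dR\bigl(B(G\rtimes(\Gamma\times T))\bigr)=\bigoplus_\chi K_\chi\;,\qquad R\Gamma_\dR\bigl(B(G\rtimes(\Gamma\times\Delta^d))\bigr)=K_1\;, \]
compatibly with all structures. These two stacks have the same invariants in degrees $<d$, and both satisfy \eqref{eq:abut}. So (a) follows from Lemma~\ref{lem:attain}. Part (b) holds because the complexes in question have no cohomology in degrees $<d$.

The stacks $B(\ZZ/p)$ and $B\mu_p$ have degenerate Hodge--de Rham and conjugate spectral sequences. In degree one their Hodge cohomology is a line, of weight $0$ and $1$ respectively; see \cite[\S4.1]{ABM21} for $\mu_p$. By the K\"unneth formula, the degree one part of each page is an additive functor on finite commutative group schemes. Hence tensoring a group scheme with $\FF_q$ tensors this part with
\[ \Hom(\FF_q,\bar k)=\bigoplus_\tau\chi_\tau\;. \]
Appending either factor thus tensors the lowest degree of each page of $K_{\chi_\tau}$ with a line of weight $0$ or $1$. No differentials arrive in the lowest degree, so the dimensions of these pages determine the ranks. This proves (c).
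\end{proof}

Next we study a few unipotent factors. For a finite group scheme $G$ we have $H^1(BG,\OO)=\Hom(G,\GG_a)$. Frobenius induces a natural $p$-linear injection
\[ \varphi\colon H^1(BG,\OO)\longrightarrow H^1_\dR(BG) \]
with image $\Fil_0$, whose composite with the projection to $H^1(BG,\OO)$ is $a\mapsto a^p$. If $G$ is a subgroup of a smooth group $U$, then $BG=[Q/U]$ with $Q=U/G$. In particular, $H^0(BG,\Omega^i)$ consists of the $i$-forms on $Q$ whose pullbacks to $U\times Q$ under the action and the projection agree.

We apply this to $\alpha_p,\alpha_{p^2}\subset\GG_a$, where $\Delta$ scales the coordinate $a$. We also apply it to the Heisenberg group $U$ with the law
\[ (a,c,z)(a',c',z')=(a+a'+cz',\,c+c',\,z+z') \]
and its normal subgroups $N_r=\{a^{p^r}=c^p=z^p=0\}$ for $r=1,2$. Here $\Delta$ scales $a$ and $c$ and fixes $z$. In all four cases $Q$ is a group, with coordinates among $A_r=a^{p^r}$, $C=c^p$ and $Z=z^p$. Since these are $p$-th powers on the ambient smooth group, $H^0(BG,\Omega^1)$ is the space of left invariant $1$-forms on $Q$. The commutator subgroup of $N_r$ is the central $\alpha_p$. We obtain the following bases for the non-trivial isotypic components of Hodge cohomology in degree one:
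\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
G&\chi_0&\chi_1&\chi_2\\\hline
\alpha_p&a&\dd A_1&\\
\alpha_{p^2}&a&a^p&\dd A_2\\
N_1&c&\dd C,\ \ \dd A_1-C\,\dd Z&\\
N_2&c&a^p,\ \ \dd C&\dd A_2
\end{array}
\]
Functions have weight $0$ and forms have weight $1$. The non-degeneration for $\alpha_p$ is proved in \cite[Proposition~4.12]{ABM21}. The groups $N_1$ and $N_2$, with their differentials into $H^0(\Omega^2)$, appear in \cite{Che26}. We include the short arguments that we need.

\begin{lemma}\label{lem:unip}
Let $G$ be one of the four groups in the table.
\begin{enumerate}
\item[(a)] The conjugate differential of length one is injective on the span of the listed forms. Thus, in non-trivial characters, $H^1_\dR(BG)$ is the image of $\varphi$.
\item[(b)] The Hodge--de Rham differential of length one is non-zero on the class of character $\chi_0$.
\item[(c)] For $G=N_2$, the class $a^p$ lifts to $H^1(F^0/F^2)$, but not to $H^1_\dR(BG)$.
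\end{enumerate}
\end{lemma}

\begin{proof}
The Frobenius twist turns $\chi_\tau$ into $\chi_{\tau+1}$. By the conjugate spectral sequence, $\dim H^1_\dR(BG)_{\chi_{\tau+1}}$ is the number of functions in column $\chi_\tau$ plus the dimension of the space of surviving forms in that column. By the Hodge--de Rham spectral sequence, it is at most the number of entries in column $\chi_{\tau+1}$. Whenever a column contains a form, its number of functions already equals the number of entries of the next column; note that column $\chi_3$ is empty as $f\ge4$. So no form survives, which proves (a).

Similarly, $H^1_\dR(B\alpha_p)_{\chi_0}=0$ because column $\chi_{-1}$ is empty. Hence $a$ supports a non-zero Hodge--de Rham differential. It has length one because $H^0(B\alpha_p,\Omega^2)=0$. The other cases of (b) follow by restricting to a subgroup $\alpha_p$ on which the given class is non-zero.

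For (c), we compute with forms on the simplicial scheme $U^\bullet\times Q$, writing $a,c,z$ for the coordinates on $U$ and $A_2,C,Z$ for those on $Q$. The function $\eta=a^p+c^pZ$ on $U\times Q$ satisfies the cocycle condition $\eta(gg',x)=\eta(g,g'x)+\eta(g',x)$. On the stabilizer $N_2$ of the origin it restricts to $a^p$, so it represents this class. The two pullbacks of $C\,\dd Z$ to $U\times Q$ differ by $c^p\,\dd Z=\dd\eta$. Thus $\eta$ extends to a cocycle modulo $F^2$. On the other hand, $H^1_\dR(BN_2)_{\chi_1}$ is spanned by $\varphi(c)$, whose image in $H^1(BN_2,\OO)$ is $c^p=0$.
\end{proof}

Long differentials will come from a chain of monomials. Its pattern is that of the nilmanifolds of Bigalke and Rollenske \cite{BR14}, of which \cite{Che26} gives an analogue in characteristic $p$. We implement the chain by a finite group of automorphisms. By Lemma~\ref{lem:block}(b), we can then compute exact ranks, for both filtrations, by taking invariants.

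Let $V$ be a vector space with basis $\eps,\beta,\gamma$. Let $\sigma$ and $\rho$ be the automorphisms which fix $\beta$ and $\gamma$ and satisfy
\[ \sigma\eps=\eps+\beta\;,\qquad\rho\eps=\eps+\gamma\;. \]
We write $\sigma_i,\rho_i$ for their actions on the $i$-th factor of $V^{\otimes d}$, and we omit tensor signs in monomials. Put
\[ g_i=\rho_i\sigma_{i+1}^{-1}\quad(1\le i<d)\;,\qquad\xi_i=\gamma^{i-1}\eps\beta^{d-i}\quad(1\le i\le d)\;. \]

\begin{lemma}\label{lem:chain}
The vector $\xi=\xi_1+\dots+\xi_d$ is fixed by all $g_i$. In any vector of $V^{\otimes d}$ fixed by all $g_i$, the monomials $\xi_1,\dots,\xi_d$ have the same coefficient.
\end{lemma}

\begin{proof}
A vector $w$ is fixed by $g_i$ if and only if $(\rho_i-1)w=(\sigma_{i+1}-1)w$. For $w=\xi$, both sides equal $\gamma^i\beta^{d-i}$. In general, the coefficient of $\gamma^i\beta^{d-i}$ on the left is the coefficient of $\xi_i$ in $w$, and on the right it is the coefficient of $\xi_{i+1}$.
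\end{proof}

To realize $V$ in cohomology, let $P$ be a finite commutative group scheme with an embedding $\iota\colon\alpha_p\to P$ and a class $w\in H^1_\dR(BP)$ such that $\iota^*w\ne0$. The group scheme $S(P)=P\times P\times\alpha_p$ has the commuting automorphisms
\[ \sigma(a,b,c)=(a+b,b,c)\;,\qquad\rho(a,b,c)=(a+\iota c,b,c)\;. \]
Let $\eps,\beta,\gamma$ be the pullbacks of $w,w,\iota^*w$ along the three projections. Since $H^1_\dR$ is additive and $H^1_\dR(B\alpha_p)$ is a line, we get a decomposition
\begin{equation}\label{eq:V}
H^1_\dR(BS(P))=V\oplus(\ker\iota^*)^{\oplus2}\;.
\end{equation}
Both summands are stable under $\sigma$ and $\rho$, which act on $V$ as above.

\begin{lemma}\label{lem:hodge}
For every $d\ge1$ there is a block of degree $d$ whose vector has $e_{0,d+1}=1$, and $e_{u,v}=0$ whenever $u-v\ge2$.
\end{lemma}

\begin{proof}
For $i<d$, let $G_i=S(\alpha_{p^2})$ with $w=\varphi(a)$, and let $\Delta$ scale all coordinates. Then $H^1_\dR(BG_i)_{\chi_1}=V$. The classes $\eps$ and $\beta$ map to $a^p$ and $b^p$ in $H^1(\OO)$, while $\gamma=\varphi(c)$ lies in $H^1(F^1)$.

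Let $G_d=N_2\times\alpha_{p^2}$, with coordinate $b$ on the second factor. Since the $a$-axis is central, $a\mapsto a+b$ defines an automorphism $\sigma$ of $G_d$. By Lemma~\ref{lem:unip}, the space $H^1_\dR(BG_d)_{\chi_1}$ has the basis $\beta=\varphi(b)$, $\gamma=\varphi(c)$. We extend it to a basis of $H^1(F^0/F^2)_{\chi_1}$ by a lift $\eps$ of $a^p$ pulled back from $BN_2$. The class $\sigma\eps-\eps-\beta$ vanishes in $H^1(\OO)$, so it is a multiple of $\gamma$. Restriction to $N_2$ shows that this multiple is zero. We may therefore identify $H^1(F^0/F^2)_{\chi_1}$ with $V$, compatibly with $\sigma$.

Let $\Gamma$ be generated by $g_1,\dots,g_{d-1}$. We first consider the Hodge--de Rham spectral sequence of $K_{\chi_1}$. By Lemma~\ref{lem:block}(b), its initial term of degree $d$ and weight $0$ consists of the invariants in $\langle\eps,\beta\rangle^{\otimes d}$, where we compute modulo $\gamma$. There $g_i$ acts as $\sigma_{i+1}^{-1}$, so the invariants have the basis $\beta^d$, $\xi_1$. The class $\beta^d$ lifts to
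\[ H^d(K_{\chi_1})=\bigl(V^{\otimes(d-1)}\otimes\langle\beta,\gamma\rangle\bigr)^\Gamma\;. \]
No element of this space involves $\xi_d$. By Lemma~\ref{lem:chain}, none involves $\xi_1$, so $\xi_1$ does not survive.

Since $\gamma^{d-1}$ comes from $F^{d-1}$, its product with a class in $H^1(F^0/F^2)$ of the last factor is defined modulo $F^{d+1}$. External products thus give a $\Gamma$-equivariant map
\[ V^{\otimes(d-1)}\otimes\langle\beta,\gamma\rangle+\gamma^{d-1}\otimes V\longrightarrow H^d(L_{\chi_1}/F^{d+1})\;, \]
the two products being equal on the intersection of the two summands. The source contains the invariant vector $\xi$. Hence $\xi_1$ lifts to $H^d(K_{\chi_1}/F^{d+1})$, and all differentials of length $\le d$ vanish on it. It follows that $K_{\chi_1}$ contributes exactly $1$ to $e_{0,d+1}$.

For the remaining claims we use the following remark. In either spectral sequence of $L_\chi$, the kernel of the differential of length one in degree $d$ is the tensor product of its kernels in degree one on the $d$ factors. Indeed, the $d$ terms of the Leibniz rule lie in different K\"unneth summands. By Lemma~\ref{lem:block}(b), the corresponding kernel for $K_\chi$ embeds in this tensor product.

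For the Hodge--de Rham sequence of $K_{\chi_0}$, this kernel is zero by Lemma~\ref{lem:unip}(b). Non-trivial characters other than $\chi_0$ and $\chi_1$ have no Hodge cohomology of degree $d$ and weight $0$. Thus $e_{0,d+1}=1$. For the conjugate sequence and any $\chi\ne1$, the kernel lies in weight $0$ by Lemma~\ref{lem:unip}(a). So all longer conjugate differentials vanish in degree $d$.
\end{proof}

\begin{lemma}\label{lem:conj}
For every $d\ge2$ there is a block of degree $d$ whose vector has $e_{d,0}=f$.
\end{lemma}

\begin{proof}
Let $E$ be a supersingular elliptic curve over $\FF_p$ with Frobenius endomorphism $\pi$. Put $P=E[p]$, and let $\iota$ be the inclusion of $\ker\pi\cong\alpha_p$. We have $BP=[E/E]$ for the action $(u,x)\mapsto pu+x$. The descent spectral sequence identifies $H^1_\dR(BP)$ with the equalizer of the two pullbacks $H^1_\dR(E)\to H^1_\dR(E\times E)$. These pullbacks agree, so $H^1_\dR(BP)=H^1_\dR(E)$. In the same way $H^1(BP,\OO)=H^1(E,\OO)$. These identifications respect $\pi^*$ and $\varphi$.

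The map $\pi^*$ on $H^1_\dR(E)$ has image $\Fil_0$ and kernel $F^1$, and these two lines coincide because $E$ is supersingular. As $\pi|_P$ factors through $\iota$, we have $\ker\iota^*\subset\ker\pi^*$. The target of $\iota^*$ is a line, so $\ker\iota^*=\Fil_0$. Choose $w$ outside this line. In \eqref{eq:V}, the step $\Fil_0$ is then spanned by $\gamma$ and the second summand, and $\eps,\beta$ form a basis of the quotient by $\Fil_0$.

Let $G_i=S(P)\otimes\FF_q$ for all $i$, and let $\Gamma$ be generated by $g_1,\dots,g_{d-1}$ and $\rho_d$. Fix $\chi=\chi_\tau$. In degree one, the $\chi$-component of the conjugate spectral sequence of $BG_i$ is a copy of that of $BS(P)$, and the same holds for the abutment.

Consider the classes of degree $d$ and weight $d$ in the conjugate spectral sequence of $K_\chi$ on which the differential of length one vanishes. In degree one there are no longer conjugate differentials. By the remark in the previous proof, our classes therefore lie in
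\[ \bigl(\langle\eps,\beta\rangle^{\otimes d}\bigr)^\Gamma=\langle\beta^d,\xi_1\rangle\;, \]
where each factor is taken modulo $\Fil_0$. The class $\beta^d$ is invariant in $H^d(L_\chi)$, so it survives.

The vector $\xi\in H^d(L_\chi)$ has leading term $\xi_1$ and is fixed by all $g_i$. Moreover, $\rho_d\xi-\xi=\gamma^d$ comes from $H^d(\Fil_0L_\chi)$. So $\xi$ defines a class in $H^d(K_\chi/\Fil_0)$, and all differentials of length $<d$ vanish on $\xi_1$.

Finally, take any class in $H^d(K_\chi)=H^d(L_\chi)^\Gamma$. Its component in $V^{\otimes d}$ with respect to \eqref{eq:V} is again invariant. Invariance under $\rho_d$ forces the coefficient of $\xi_d$ to vanish. By Lemma~\ref{lem:chain}, so does the coefficient of $\xi_1$. Hence $\xi_1$ does not survive, and the differential of length $d$ has rank one. Summing over the $f$ characters $\chi_\tau$ gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:attain}]
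Since $f$ is prime to $m$, a vector is attainable as soon as its $f$-th multiple is.

For (a), we use blocks with trivial $\Gamma$. First take $d$ factors $W_s(\FF_q)$, with $\Delta$ acting through Teichm\"uller representatives. The cohomology of such a factor is group cohomology and has weight $0$. In degree one it is $\bigoplus_\tau\chi_\tau$. These classes persist to the $s$-th Bockstein page, where the differential is injective on them. So the vector with $h_0=t_s=1$ and no other non-zero entry is attainable.

Next take $u$ factors $\mu_p\otimes\FF_q$ and $d-u$ factors $\FF_q$. For both kinds of factor, $H^1_\crys$ is torsion-free and, by additivity, killed by $p$. It therefore vanishes. The vector of this block thus has $e=0$ and $\sum_st_s=f$, and its only non-zero Hodge number is $h_u=f$. Together with the previous vectors, this gives (a).

For (b), let $[u,v]$ denote the basis vectors of $\ZZ^{I_d}$. The block with $j$ factors $\alpha_p$ and trivial $\Gamma$ has the two classes $a^{\otimes j}$ and $(\dd A_1)^{\otimes j}$ in degree $j$. By Lemma~\ref{lem:unip}, and because $\dd A_1$ is closed, it has $e=[0,1]+[j,j-1]$. The block with the single factor $N_1$ has $e=[0,1]+[1,2]+2[1,0]$, because $\dd C$ is closed and $\dd A_1-C\,\dd Z$ is not. By Lemma~\ref{lem:block}(c), we obtain blocks of degree $d$ with $e$-components
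\[ [u,u+1]+[w,w-1]\quad(0\le u<w\le d)\;,\qquad [d-1,d]+[d,d+1]+2[d,d-1]\;. \]
Modulo these, every $[w,w-1]$ equals $-[0,1]$ and every $[u,u+1]$ equals $[0,1]$. So they generate all solutions of \eqref{eq:abut} supported in length one.

Now let $(u,v)\in I_d$ with $r=v-u\ge2$. Take the block of degree $r-1$ from Lemma~\ref{lem:hodge}, and append $u$ factors $\mu_p\otimes\FF_q$ and $d+1-v$ factors $\FF_q$. The only index of length $\ge r$ in $I_{r-1}$ is $(0,r)$. Hence the resulting $e$-component is $[u,v]$ plus shorter Hodge--de Rham terms plus conjugate terms of length one. By induction on $r$, we obtain all solutions of \eqref{eq:abut} whose conjugate terms have length one.

Finally, let $r=u-v\ge2$. Take the block of degree $r$ from Lemma~\ref{lem:conj}, and append $v$ factors $\mu_p\otimes\FF_q$ and $d-u$ factors $\FF_q$. Its $e$-component is $f[u,v]$ plus shorter conjugate terms plus Hodge--de Rham terms. Combining it with $m([u,v]+[0,1])$, we can replace the coefficient $f$ by $1$. A second induction on $r$ gives all solutions of \eqref{eq:abut}.
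\end{proof}

\section{Middle Hodge numbers}\label{sec:middle}

We now pass from a variety of large dimension to an $n$-fold.

\begin{proposition}\label{prop:middle}
Consider an admissible collection of dimension $n$. Suppose that some variety $Y$, of any dimension, has the prescribed invariants modulo $m$ in all degrees $<n$. Then the conclusion of Theorem~\ref{thm:main} holds for this collection.
\end{proposition}

We use the theorem of van Dobben de Bruyn and Paulsen \cite[Theorem~1]{DP20}: over any field of characteristic $p$, integers $h^{i,j}$ satisfying \eqref{eq:serre} are congruent modulo $m$ to the Hodge numbers of some $n$-dimensional variety. We also use two devices from \cite{PS19}. The first is that $m$ blow-ups of the same kind are invisible modulo $m$. The second is that Euler characteristics of very ample divisors can be controlled by congruence conditions on their classes. Finally, we need the following well-known form of the weak Lefschetz theorem.

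\begin{lemma}\label{lem:lefschetz}
Let $L$ be an ample divisor on a variety $B$ of dimension $N+1$. For $l\gg0$ and any smooth $D\in|lL|$, restriction of Hodge cohomology from $B$ to $D$ is bijective in degrees $<N$ and injective in degree $N$.
\end{lemma}

\begin{proof}
By Serre vanishing and duality, $H^j(B,\Omega^i_B(-rD))=0$ for $j\le N$ and $r\ge1$. Consider the sequences
\[ 0\to\Omega_D^{i-1}(-(r+1)D)\to\Omega^i_B(-rD)|_D\to\Omega^i_D(-rD)\to0\;. \]
By induction on $i$, they give $H^j(D,\Omega^i_D(-rD))=0$ for $i+j<N$ and $r\ge1$. The claim follows from the sequence for $r=0$ and the restriction sequence of $\Omega^i_B$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:middle}]
Choose an $n$-dimensional variety $Z$ with $h^{i,j}(Z)\equiv h^{i,j}\pmod m$ for all $i,j$. By Lemma~\ref{lem:group}(c), there is a variety $A_0$ with $\Pi(A_0)=\Pi(Y)\,\Pi(Z)^{-1}$. After multiplying by a suitable power of $\PP^1$, we may assume that $a=\dim A_0\ge2$.

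By the Lang--Weil estimates, $A_0$ has closed points of every sufficiently large degree. Let $A$ be its blow-up in two closed points, of degrees congruent to $1$ and $-1$ modulo $m$. Over $\bar k$, blowing up a point adds to Hodge cohomology the $i$-th powers of the exceptional class for $1\le i<a$; see \cite[Chapter~IV]{Gro85}. As powers of a first Chern class, these define permanent cycles in all three spectral sequences. Each spectral sequence of the blow-up is thus the direct sum of the old one and the span of these classes. The number of geometric points blown up is divisible by $m$, so $\Pi(A)=\Pi(A_0)$. Taking the first exceptional divisor with suitable signs, we find divisors $D_1,\dots,D_a$ on $A$ with
\[ D_1\cdots D_a\equiv1\pmod m\;. \]

Put $B=A\times Z$, so that $\Pi(B)=\Pi(Y)$. For divisor classes $L_1,\dots,L_a$ on $B$, define rational numbers $\Phi_i$ by the identity of power series
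\[ \sum_{i\ge0}\Phi_i(L_1,\dots,L_a)\,y^i=\int_B\mathrm{td}(B)\cdot\sum_i\mathrm{ch}(\Omega_B^i)\,y^i\cdot\prod_{j=1}^a\frac{1-\exp(-L_j)}{1+y\exp(-L_j)}\;. \]
By the Hirzebruch--Riemann--Roch theorem, a smooth complete intersection $X$ of divisors in these classes has $\chi(X,\Omega^i_X)=\Phi_i(L_1,\dots,L_a)$. If we substitute the pullbacks of the $D_j$, the last product becomes $D_1\cdots D_a/(1+y)^a$, because $A$ has dimension $a$. Therefore
\[ \Phi_i(D_1,\dots,D_a)=(D_1\cdots D_a)\,\chi(Z,\Omega_Z^i)\equiv\sum_j(-1)^jh^{i,j}\pmod m\;. \]

With respect to a basis of the lattice of numerical divisor classes, $\Phi_0,\dots,\Phi_n$ are polynomials with rational coefficients. Let $M$ be $m$ times a common denominator. Changing an argument by $M$ times a divisor class changes their values by multiples of $m$. Choose very ample divisors $L_j$ congruent to $D_j$ modulo $M$. By Poonen's Bertini theorem \cite{Poo04}, a smooth projective variety over a finite field has smooth hypersurface sections of every sufficiently large degree. So we can cut $B$ successively by smooth divisors of classes $(1+l_jM)L_j$, with each $l_j$ so large that Lemma~\ref{lem:lefschetz} applies.

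The result is a smooth projective $n$-fold $X$, which is geometrically connected by the same lemma. By Lemma~\ref{lem:group}(b) we have $\Pi(X)=\Pi(Y)$. Hence $X$ has the prescribed invariants in degrees $<n$, and by Serre duality it has the prescribed Hodge numbers in degrees $>n$. By construction,
\[ \chi(X,\Omega^i_X)\equiv\sum_j(-1)^jh^{i,j}\pmod m \]
for every $i$. This forces the remaining congruences $h^{i,n-i}(X)\equiv h^{i,n-i}\pmod m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We argue by induction on $n$. For $\lambda\in\Lambda_d$, put
\[ b(\lambda)=\sum_uh_u-\sum_{u<v}e_{u,v}-\sum_st_s\;. \]
Call $\lambda$ \emph{allowed} if it satisfies \eqref{eq:abut} and, in case $d$ is odd, $b(\lambda)$ is even. We claim that all allowed vectors are attainable for $1\le d<n$.

Apply the theorem in dimension $d$ to the following collection. All $e$ and $t$ vanish, and the Hodge numbers are those of $\PP^d$, except that $h^{d/2,d/2}=2$ for even $d$, and $h^{d,0}=h^{0,d}=1$ for odd $d$. By duality, the numbers $e^d_{u,v}$ and $t^d_s$ of the resulting $d$-fold are also divisible by $m$. Comparing it with $\PP^d$ by Lemma~\ref{lem:attain}, we find an attainable vector with $e=0$, and with $b=1$ for even $d$ or $b=2$ for odd $d$. By Proposition~\ref{prop:attain}(a), all allowed vectors with $e=0$ are thus attainable.

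Given any allowed $\lambda$, Proposition~\ref{prop:attain}(b) provides an attainable $\lambda'$ with the same $e$-component. The number $b(\lambda')$ is congruent modulo $m$ to the $d$-th Betti number of a variety attaining $\lambda'$. Since $m$ is even, $\lambda'$ is allowed. So $\lambda-\lambda'$ is attainable, and the claim follows.

Now fix an admissible collection of dimension $n$. We construct varieties $Y_d$, for $0\le d<n$, which have the prescribed invariants modulo $m$ in degrees $\le d$. Let $Y_0$ be a point. Given $Y_{d-1}$, let $\lambda$ be the prescribed vector of degree $d$ minus $\lambda_d(Y_{d-1})$. It satisfies \eqref{eq:abut}, and $b(\lambda)\equiv b_d-b_d(Y_{d-1})\pmod m$. By \eqref{eq:parity} it is allowed. We let $Y_d$ be the product of $Y_{d-1}$ with a variety attaining $\lambda$. Proposition~\ref{prop:middle}, applied to $Y_{n-1}$, completes the proof. For $n=1$, only this last step is needed.
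\end{proof}

\section{Polynomial relations}\label{sec:poly}

The passage from congruences to polynomial identities is the one of \cite[\S4]{PS19}, with a small change to account for the parity condition.

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
Let $\Psi$ be a polynomial with complex coefficients in the given invariants which vanishes on all $n$-folds. Choose $s_0$ such that $\Psi$ involves no $t^d_s$ with $s\ge s_0$. We use \eqref{eq:serre} to eliminate $h^{0,0}$, $h^{n,n}$ and one member of each remaining dual pair of distinct Hodge numbers. We use \eqref{eq:abut} to eliminate each $e^d_{0,1}$. We must show that $\Psi$ is now zero. By expanding its coefficients in a basis over $\mathbb{Q}$ and clearing denominators, we may assume that they are integers.

Let $z$ be any assignment of even integers to the remaining variables $h^{i,j}$, $e^d_{u,v}$, $b_d$ and $t^d_s$ with $s<s_0$. Put $t^d_s=0$ for $s>s_0$, and choose $t^1_{s_0},\dots,t^{n-1}_{s_0}$ successively so that the formula in \eqref{eq:parity} returns the assigned values $b_d$. This is an admissible collection. By Theorem~\ref{thm:main}, the integer $\Psi(z)$ is divisible by every $m\ge2$, so it is zero. A polynomial which vanishes at all points with even coordinates is the zero polynomial.
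\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
For $d\ge1$, both sums in \eqref{eq:abut} are non-empty, so this equation has a solution in positive even integers. Choose one for each $1\le d\le n-1$. Let all $t^d_s$ and all Hodge numbers other than $h^{0,0}=h^{n,n}=1$ be zero. This collection is admissible. It remains to apply Theorem~\ref{thm:main} with $m$ larger than all of the chosen integers.
\end{proof}

\end{document}
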